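\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pw}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
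\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open problem}

\begin{document}
\title{Critical exponents of the contact process on a heavy-tailed dynamical long range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the phase transition of the contact process on a dynamical long range percolation. On $\Z^d$, suppose that the probability for an edge of length $r$ to be open is summable and at least of order $r^{-d-\alpha}$ with $\alpha<d/2$, that the update speeds are bounded below, and that the critical infection rate $\lambda_c$ is finite. We prove that the transition is sharp and continuous and has mean-field critical exponents. At $\lambda_c$ the expected number of infected vertices stays of order one, and the probability to survive until time $t$ is of order $1/t$. Just above $\lambda_c$ the survival probability is of order $\lambda-\lambda_c$. Just below it the susceptibility and the relaxation time are of order $(\lambda_c-\lambda)^{-1}$. The background may be arbitrarily slow, and no small parameter is needed. The result holds on every countable group under a one-sided condition on the edge probabilities. On $\Z$ we show that it fails for all $\alpha>1/2$.
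\end{abstract}

\section{Introduction}
The contact process models an infection that is passed along the edges of a graph and from which vertices recover spontaneously. Seiler and Sturm \cite{SS} introduced the \emph{contact process on a dynamical long range percolation} (CPDLP), in which any two vertices may be joined by an edge and the edges come and go. For this model and its relatives, survival and extinction are known in various ranges of the parameters, see Section~\ref{sec:lit}. Our subject is the transition between the two. We determine its critical exponents when long edges are sufficiently frequent.

Let $V$ be a countably infinite group with identity $o$, for instance $\Z^d$, and let $\cE$ be the set of two-element subsets of $V$. Fix probabilities $p_e\in[0,1)$ and speeds $v_e\in(0,\infty)$, $e\in\cE$, which are invariant under left multiplication. The \emph{background process} $\bfB$ is the set of open edges. It has the transitions
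\begin{equation}\label{eq:back}
B\to B\cup\{e\}\ \text{ at rate } v_ep_e,\qquad B\to B\setminus\{e\}\ \text{ at rate } v_e(1-p_e),
\end{equation}
and it is always stationary. Given $\bfB_t=B$, the \emph{infection process} $\bfC$ has the transitions
\begin{equation}\label{eq:inf}
C\to C\cup\{x\}\ \text{ at rate } \lambda\,|\{y\in C:\{x,y\}\in B\}|,\qquad C\to C\setminus\{x\}\ \text{ at rate } 1,
\end{equation}
and it starts from $\bfC_0=\{o\}$. We assume throughout that
\begin{equation}\label{eq:basic}
\sum_{y\neq o}p_{\{o,y\}}<\infty\qquad\text{and}\qquad v_*:=\inf_{e\in\cE}v_e>0 .
\end{equation}
We call the background \emph{heavy-tailed} if there are $\kappa<3/2$, $c>0$ and distinct vertices $y_1,y_2,\dots\in V\setminus\{o\}$ such that
\begin{equation}\label{eq:H}
p_{\{o,y_n\}}\ge c\,n^{-\kappa}\qquad\text{for all } n\ge1. \tag{H}
\end{equation}
On $\Z^d$ this holds whenever $p_{\{x,y\}}\ge c|x-y|^{-d-\alpha}$ with $\alpha<d/2$.

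\begin{remark}
In \cite{SS} it is assumed that $\sum_y v_{\{o,y\}}p_{\{o,y\}}$ and $\sum_y v_{\{o,y\}}^{-1}$ are finite, which yields a Feller process for every initial background. These conditions imply \eqref{eq:basic}. They exclude constant speeds, which are described in \cite[Section~3.2]{SS} as the more natural choice, and by the Cauchy--Schwarz inequality they exclude \eqref{eq:H}. For a stationary background, \eqref{eq:basic} is enough to construct the process, see Lemma~\ref{lem:count}.
\end{remark}

Averaging over both the background and the infection, we define
\[
m_t:=\E|\bfC_t|,\qquad \chi:=\sum_{n=0}^\infty m_n,\qquad \theta_t:=\Pw(\bfC_t\ne\emptyset),\qquad \theta:=\lim_{t\to\infty}\theta_t .
\]
We call $\chi$ the \emph{susceptibility} and $\theta$ the \emph{survival probability}. By time reversal, $\theta_t$ is also the density of infected vertices at time $t$ when all vertices are infected initially. The \emph{critical infection rate} is
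\[
\lambda_c:=\inf\{\lambda>0:\theta(\lambda)>0\}.
\]
The letters $c$ and $C$ denote positive finite constants which depend only on the kernels $(p_e)$ and $(v_e)$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Main results}
Our main result describes the infection at and near the critical point, uniformly in time.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:basic}, \eqref{eq:H} and $\lambda_c<\infty$. Then $\lambda_c>0$, and there is $\eps_0>0$ such that the following holds for all $\eps\in[0,\eps_0]$ and $t\ge1$.
\begin{enumerate}
\item[(a)] For $\lambda=\lambda_c-\eps$,
\[
c\,\ee^{-C\eps t}\le m_t\le C\ee^{-c\eps t}\qquad\text{and}\qquad \frac ct\,\ee^{-C\eps t}\le\theta_t\le\frac Ct\,\ee^{-c\eps t}.
\]
\item[(b)] For $\lambda=\lambda_c+\eps$ we have $\theta_t\asymp t^{-1}+\eps$.
\end{enumerate}
\end{theorem}

The exponents are thus those of a branching process. They do not depend on the speeds, however slow these are.

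\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, $m_t$ decays exponentially for every $\lambda<\lambda_c$, and the CPDLP dies out at $\lambda_c$. Moreover,
\[
m_t(\lambda_c)\asymp1,\qquad\theta_t(\lambda_c)\asymp t^{-1},\qquad\chi(\lambda_c-\eps)\asymp\eps^{-1},\qquad\theta(\lambda_c+\eps)\asymp\eps
\]
for $t\geq 1$ and $0<\eps\le\eps_0$.
\end{corollary}

\begin{remark}
The condition $\lambda_c<\infty$ excludes the immunization phase studied in \cite{LR,SS}, in which there is no transition. On $\Z^d$ it holds if $p_ev_e$ is large enough for some edge $e$, by the comparison of Broman \cite{Br} used in \cite[Theorem~2.2]{SS}. For $d\ge2$ it holds for every constant speed if the nearest neighbor edges alone form a supercritical homogeneous percolation \cite[Theorem~1.1]{HUVV}.
\end{remark}

The central estimate of the proof shows that the critical infection spreads out quickly. It takes the place of the triangle condition.

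\begin{theorem}\label{thm:two}
Under the assumptions of Theorem~\ref{thm:main} there is $\eta>0$ such that $\Pw(x\in\bfC_t)\le Ct^{-2-\eta}$ for all $\lambda\le\lambda_c$, $x\in V$ and $t\ge1$.
\end{theorem}

Finally, the constant $3/2$ in \eqref{eq:H} cannot be increased.

\begin{proposition}\label{prop:one}
Let $V=\Z$. Assume \eqref{eq:basic}, $\lambda_c<\infty$ and $p_{\{0,y\}}\le C|y|^{-1-\alpha}$ for some $\alpha>1/2$. Then the conclusion of Theorem~\ref{thm:main}(a) is false.
\end{proposition}

\subsection{Outline}
Section~\ref{sec:disc} discusses earlier work, the method and open problems. Section~\ref{sec:ppp} collects inequalities for Poisson point processes. In Section~\ref{sec:constr} we construct the CPDLP from a Poisson process of time intervals and derive estimates which need only \eqref{eq:basic}. In Section~\ref{sec:trunc} we use \eqref{eq:H} to compare the background with a sequence of truncated backgrounds. Section~\ref{sec:proofs} contains the proofs of the main results.

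\section{Discussion}\label{sec:disc}
\subsection{Related literature}\label{sec:lit}
Broman \cite{Br} studied a contact process with evolving recovery rates. Linker and Remenik \cite{LR} introduced the contact process on a dynamical nearest neighbor percolation, and its phase diagram was developed further by Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} and by Deshayes and Marchand \cite{DeM}. Seiler and Sturm considered more general backgrounds of bounded degree in \cite{SS2} and the long range model in \cite{SS}. To our knowledge, no critical exponent has previously been determined for a contact process in a dynamic random environment on a lattice.

More is known without a background. Sharpness for general infection kernels was shown by Aizenman and Jung \cite{AJ}, see also Swart \cite{Sw}. B\'erard, Dembin and Mar\^ech\'e \cite{BDM} prove sharpness for a class of monotone absorbing particle systems. Extinction at criticality is due to Bezuidenhout and Grimmett \cite{BG}, and Bethuelsen and Namugera \cite{BN} extended it to classes of long range kernels. Barsky and Wu \cite{BW} derived mean-field exponents from a triangle condition, which Sakai \cite{Sa} verified by the lace expansion. The survival probability of the spread-out process in dimensions $d>4$ was found by van der Hofstad and Holmes \cite{HH}. For long range infections the predicted upper critical dimension is $2\min(\alpha,2)$ \cite{JOWH}. Chen and Sakai \cite{CS} proved mean-field behavior above this dimension for sufficiently spread-out oriented percolation. The lace expansion needs a small parameter, and it relies on the independence of the infection events.

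The work closest to ours in method is that of Hutchcroft \cite{Hu2}. He treats static, unoriented long range percolation with $d>3\alpha$ without any small parameter, by a bootstrap in the length at which edges are cut off. Proposition~\ref{prop:boot} adapts this bootstrap. We also borrow the following ideas. Proposition~\ref{prop:piv} is an analogue of an inequality of Aizenman and Newman \cite{AN}. The entropy bound of Lemma~\ref{lem:ent} follows Dewan and Muirhead \cite{DM} and Hutchcroft \cite{Hu1}, and such a bound is applied to one-arm probabilities in \cite{EGPS}. Proposition~\ref{prop:sharp} combines the exploration from a random level of Duminil-Copin, Raoufi and Tassion \cite{DRT} with an iteration of Menshikov \cite{Me}. The representation in Lemma~\ref{lem:rep} is an instance of Kendall's infinitely divisible regenerative phenomena \cite{Ke}.

\subsection{Discussion and open problems}
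The background creates two difficulties. First, the infection alone is not a Markov process. Two infection paths can use the same open period of an edge without meeting, and the degrees are unbounded. We deal with this by conditioning on a single infection path together with the open periods that it uses. The rest of the configuration is then dominated by an independent copy.

Second, a long edge that stays open for a time of order one can carry the infection away and back again. This local effect is of the same order as the transport along the edge, so cutting off long edges does not isolate the transport. We therefore keep all edges and remove only very short open periods of long edges, which are rarely used twice.

Lemma~\ref{lem:count} uses neither \eqref{eq:H} nor the group structure. As a by-product it gives $\lambda_c>0$, which is \cite[Conjecture~4]{SS}, whenever all $p_e<1$.

For a static background, rare dense regions are expected to affect the transition, see \cite{VH}. Theorem~\ref{thm:main} shows that any positive lower bound on the speeds leads to mean-field exponents. The intermediate case is open.

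\begin{openproblem}
Does Theorem~\ref{thm:main} remain true on $\Z^d$ if $v_{\{x,y\}}$ decays like a power of $|x-y|$?
\end{openproblem}

We prove that our condition on the tail is optimal only for $d=1$, and we do not treat the boundary case $\alpha=d/2$.

\begin{openproblem}
Show that Theorem~\ref{thm:main}(a) fails for $d\in\{2,3\}$ and $p_{\{x,y\}}\asymp|x-y|^{-d-\alpha}$ with $\alpha>d/2$.
\end{openproblem}

\section{Inequalities for Poisson point processes}\label{sec:ppp}
Let $\omega$ be a Poisson point process with diffuse $\sigma$-finite intensity $\mu_0$, whose points are of two kinds, favorable and unfavorable. A function of $\omega$ is \emph{increasing} if it does not decrease when favorable points are added or unfavorable points are removed. We use four standard facts.
\begin{itemize}
\item \emph{Mecke's formula} \cite[Chapter~4]{LP}. The expectation of a sum over $k$-tuples of distinct points of $\omega$ equals the $\mu_0^{\otimes k}$-integral of the expected summand, evaluated with the $k$ points added to $\omega$.
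\item \emph{Harris' inequality} \cite[Chapter~20]{LP}. Two non-negative functions which are both increasing, or both decreasing, are positively correlated. An increasing and a decreasing function are negatively correlated.
\item \emph{The BK inequality} \cite{vdB}. Let $\mathcal A$ and $\mathcal A'$ be measurable families of finite point sets. The probability that $\omega$ contains a member of $\mathcal A$ and a disjoint member of $\mathcal A'$ is at most the product of the probabilities that it contains a member of $\mathcal A$, respectively of $\mathcal A'$.
\item \emph{Russo's formula} \cite[Chapter~19]{LP}. For a smooth family of finite intensities $\mu_u$ we have $\partial_u\Pw_u(A)=\int[\Pw_u(\omega+\xi\in A)-\Pw_u(A)]\,\partial_u\mu_u(d\xi)$.
\end{itemize}
For infinite intensities we need only one half of Russo's formula.

\begin{lemma}\label{lem:russo}
Let a class of favorable points have intensity $u\mu_1$, and let $A$ be an increasing event. Let $N$ be the number of points of this class whose removal destroys $A$. Then $\Pw_{u_2}(A)-\Pw_{u_1}(A)\ge\int_{u_1}^{u_2}\E_u[N]\,u^{-1}du$ for $0\le u_1<u_2$.
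\end{lemma}
\begin{proof}
Add the points gradually, with intensity $du\,\mu_1(d\xi)$. At most one of them makes $A$ occur at the moment when it is added. By Mecke's formula, the integral is the expected number of such points that are added between $u_1$ and $u_2$.
\end{proof}

The next lemma is a version of the OSSS inequality \cite{OSSS}. A more general Poisson version is given in \cite{LPY}.

\begin{lemma}\label{lem:osss}
Suppose that the space is divided into finitely many blocks, each of $\mu_0$-mass at most $1$ and containing points of one kind only. Suppose that a randomized algorithm determines an increasing event $A$ by revealing blocks one after the other, and that it reveals the block of $\xi$ with probability $\pi(\xi)$. Then
\[
\Pw(A)(1-\Pw(A))\le2\ee\int\pi(\xi)\,\Pw(\text{adding $\xi$ changes }\1_A)\,\mu_0(d\xi).
\]
\end{lemma}
\begin{proof}
The OSSS inequality for product spaces, as stated in \cite{DRT}, bounds the variance of $\1_A$ by a sum over the blocks. Each term is the probability that the block is revealed times the probability that resampling it changes $\1_A$. The latter is at most twice the probability that emptying the block changes $\1_A$. Multiply the intensity in the block by $u\in[0,1]$. By monotonicity and Russo's formula, emptying the block changes $\1_A$ with probability $\int_0^1du\int_{\text{block}}\Pw_u(\text{adding $\xi$ changes }\1_A)\,\mu_0(d\xi)$. Finally, $d\Pw_u/d\Pw_1\le\ee$.
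\end{proof}

\section{Construction of the CPDLP via episodes}\label{sec:constr}
In this section we assume only \eqref{eq:basic} and $\lambda_c<\infty$. We set $\sigma:=v_*/4$.

An \emph{episode} is a pair $f=(e,[s,s+\ell])$ of an edge and a time interval. Its length is $\ell_f=\ell$. On each edge $e$ we place a Poisson process of episodes with intensity $ds\,\nu_e(d\ell)$, where
\[
\nu_e((u,\infty))=\frac{p_ev_e\ee^{-v_eu}}{1-p_e+p_e\ee^{-v_eu}} .
\]
Since $\sup_ep_e<1$, differentiation gives
\begin{equation}\label{eq:dens}
\frac{d\nu_e}{d\ell}\asymp p_ev_e^2\ee^{-v_e\ell},\qquad\text{and hence}\qquad\int\ell\,\ee^{2\sigma\ell}\,\nu_e(d\ell)\le Cp_e .
\end{equation}
The episodes on $e$ that cover a given time have lengths with intensity $\ell\,\nu_e(d\ell)$. Those that cover two given times at distance $u$ therefore have total intensity at most $Cp_e\ee^{-2\sigma u}$.

\begin{lemma}\label{lem:rep}
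Declare $e$ open at time $t$ if an episode on $e$ covers $t$. This defines the stationary process \eqref{eq:back}.
\end{lemma}
\begin{proof}
Let $t_1<\dots<t_n$. An episode that covers one of these times either covers $t_1$ or, for exactly one $i$, starts in $(t_i,t_{i+1}]$ and covers $t_{i+1}$. We have $\int_0^u\nu_e((s,\infty))\,ds=-\log(1-p_e+p_e\ee^{-v_eu})$. So $e$ is closed at all the times $t_i$ with probability $(1-p_e)\prod_i(1-p_e+p_e\ee^{-v_e(t_{i+1}-t_i)})$, as for \eqref{eq:back}. These probabilities determine the finite-dimensional distributions.
\end{proof}

We add independent Poisson processes of \emph{arrows} $(e,t)$, with rate $\lambda$ on each edge, and of \emph{recovery events} $(x,t)$, with rate $1$ at each vertex. The whole configuration is denoted by $\omega$. Episodes and arrows are favorable, and recovery events are unfavorable.

A \emph{path} from $(x,s)$ to $(y,t)$ consists of vertices $x=x_0,\dots,x_k=y$ and times $s=t_0\le t_1<\dots<t_k\le t_{k+1}=t$. Its \emph{trace} consists of the segments $\{x_i\}\times[t_i,t_{i+1}]$, traversed in order. The path is \emph{open} if each $(\{x_{i-1},x_i\},t_i)$ is an arrow covered by an episode on its edge, and no $\{x_i\}\times(t_i,t_{i+1})$ contains a recovery event. We write $S\to S'$ if an open path leads from $S$ to $S'$, and we set $\bfC_t=\{x:(o,0)\to(x,t)\}$.

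We will vary the intensities. A \emph{model} is given by an arrow rate, a recovery rate in $[1,2]$ and invariant measures $\nu'_e\le\nu_e$. The quantities $m_t,\chi,\theta_t$ are defined in every model, and \emph{all constants below are uniform over models}. Let
\[
\tau_t(x,y):=\Pw((x,0)\to(y,t)),\qquad\tau_t^*:=\sup_x\tau_t(o,x).
\]
Every model is invariant under time reversal, so $\tau_t$ is symmetric and its rows and columns sum to $m_t$.

For $j\in\Z$ we call $[x,j]:=\{x\}\times[j,j+1]$ a \emph{cell} in \emph{layer} $j$. A cell is free of recovery events with probability at least $\ee^{-2}$. Harris' inequality therefore gives
\begin{equation}\label{eq:cell}
\begin{gathered}
\Pw([x,j]\to(y,n))\le\ee^2\tau_{n-j}(x,y),\qquad\Pw((x,n)\to[y,j])\le\ee^2\tau_{j+1-n}(x,y),\\
\Pw([x,i]\to[y,j])\le\ee^4\tau_{j+1-i}(x,y).
\end{gathered}
\end{equation}
Similarly, $\tau_{t+u}\ge\ee^{-2u}\tau_t$ and $m_{t+u}\ge\ee^{-2u}m_t$, which lets us pass between real and integer times. Bold letters $\bx,\by$ denote points of $V\times\Z$. By \eqref{eq:cell}, the expected number of points $\by$ reached from a given cell is at most $\ee^2\chi$.

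\subsection{Counting infection paths}
\begin{definition}
A \emph{witness} $W$ from $\bx$ to $\by$ is a path from $\bx$ to $\by$ together with a set of episodes which covers all arrows of the path and is minimal with this property. It is \emph{present} if its arrows and episodes belong to $\omega$ and its trace contains no recovery event. If it has duration $n$ and $k$ arrows, its \emph{size} is
\[
|W|:=n+1+k+\sum_{f\in W}(\ell_f+2).
\]
We denote by $\wh W$ the set of cells that meet the trace or one of the episodes, where an episode $(e,I)$ occupies $e\times I\subset V\times\R$.
\end{definition}
Almost surely no arrow occurs at an integer time, and then $\wh W$ has at most $2|W|$ cells. Let $\omega\oplus W$ be obtained from $\omega$ by adding the arrows and episodes of $W$ and deleting the recovery events on its trace. Mecke's formula reads
\begin{equation}\label{eq:mecke}
\E\sum_{W\text{ present}}G(W,\omega)=\int\E[G(W,\omega\oplus W)]\,\mu(dW),
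\end{equation}
where $\mu$ is the product of the intensities of the arrows and episodes of $W$, times the probability that the trace is free of recovery events.

An arrow that is usable in $\omega\oplus W$ but not in $\omega$ has both ends in $\wh W$. This gives the following fact, which we use repeatedly.
\begin{equation}\label{eq:exit}
\parbox{0.85\textwidth}{If a path is open in $\omega\oplus W$, then it is open in $\omega$, or it visits $\wh W$ and its stretches up to the first visit and from the last visit are open in $\omega$.}
\end{equation}
Let $\cW_n$ be the set of witnesses from $(o,0)$ to $V\times\{n\}$.

\begin{lemma}\label{lem:count}
There is a continuous increasing function $F$ on $[0,\infty)$ with $F(0)=1$ such that every model with arrow rate at most $\lambda$ satisfies
\[
\int_{\cW_n}\ee^{\sigma(|W|-n-1)}\mu(dW)\le\ee^{-n}F(\lambda)^n .
\]
\end{lemma}
\begin{proof}
Call an arrow of $W$ \emph{new} if it is the first arrow of $W$ covered by some episode of $W$, and \emph{old} otherwise. By minimality, a new arrow introduces exactly one episode. Let $k_i$ be the number of arrows in layer $i$. Let $s_i$ be the number of episodes that are introduced before time $i$ and cover time $i$. Since $\sum_is_i\le\sum_f(\ell_f+1)$, we have
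\[
\ee^{\sigma(|W|-n-1)}\le\prod_{i=0}^{n-1}\ee^{\sigma k_i-\sigma s_i}\prod_{f\in W}\ee^{2\sigma(\ell_f+2)} .
\]
We integrate over one layer at a time, starting with the last one and keeping the earlier layers fixed. Suppose that $s_i=s$ and $k_i=k\ge1$. The times of the arrows contribute at most $\lambda^k/k!$. For a new arrow, the choice of the edge and the episode contributes at most $C$ by \eqref{eq:dens}, including the factor $\ee^{2\sigma(\ell_f+2)}$.

An old arrow must use an edge of a simple graph with at most $s+k$ edges. In such a graph there are at most $s+k$ walks of length one and at most $2(s+k)$ walks of length two from a given vertex. Thus any two consecutive arrows together contribute at most $C(s+k)$, and so does a single arrow. The layer contributes at most
\[
1+\sum_{k\ge1}\frac{(\lambda\ee^{\sigma})^k}{k!}\,\sup_{s\ge0}\ee^{-\sigma s}\big(C(s+k)\big)^{\lceil k/2\rceil}\le1+\sum_{k\ge1}\frac{(C\lambda)^kk^{(k+1)/2}}{k!}=:F(\lambda),
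\]
and this series converges for every $\lambda$. The recovery events contribute at most $\ee^{-n}$.
\end{proof}

In particular, only finitely many witnesses in $\cW_n$ are present. So $\bfC$ does not explode and has the transitions \eqref{eq:inf}. Moreover, $m_n\le\ee^{-n}F(\lambda)^n$, and therefore
\[
\lambda_T:=\sup\{\lambda:\chi(\lambda)<\infty\}\in(0,\lambda_c].
\]
We will show that $\lambda_T=\lambda_c$ under \eqref{eq:H}. By Lemma~\ref{lem:count} there is a constant $K_0$ such that, for arrow rates up to $2\lambda_T$ and all $n,k\ge0$,
\begin{equation}\label{eq:large}
\int_{\cW_n}|W|\,\1\{|W|>K_0(n+1)+k\}\,\mu(dW)\le\tfrac12\ee^{-2n-\sigma k/2}\le\tfrac12m_n\ee^{-\sigma k/2}.
\end{equation}

For $\rho\in[0,1]$, the \emph{thinned model} $(\lambda,\rho)$ has arrow rate $\lambda\ee^{-\rho}$, recovery rate $1+\rho$ and episode measures $\ee^{-\rho(\ell+2)}\nu_e(d\ell)$. It arises from the CPDLP by deleting arrows and episodes and adding recovery events independently. A present witness $W$ stays present with probability at least $\ee^{-\rho|W|}$. Hence \eqref{eq:large} gives, for $\lambda\le2\lambda_T$,
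\begin{equation}\label{eq:thin}
m_n(\lambda\ee^{-\rho})\ge m_n(\lambda,\rho)\ge\tfrac12\ee^{-K_0\rho(n+1)}m_n(\lambda).
\end{equation}
Let $\rho_*:=\min\{1/2,\sigma/(8K_0)\}$ and $\lambda_+:=\lambda_T\ee^{\rho_*}$. \emph{From now on all models have arrow rate at most $\lambda_+$.} We apply \eqref{eq:thin} with $\lambda=\lambda_+$ and $\rho=2\rho_*$ and use $\chi(\lambda_T\ee^{-\rho_*})<\infty$. By monotonicity it follows that all these models satisfy
\begin{equation}\label{eq:subexp}
m_t\le C\ee^{\sigma t/4}.
\end{equation}

\subsection{Submultiplicativity}
Set $\bar m_t:=\sup_{0\le u\le t}\ee^{-\sigma u}m_{t-u}$.

\begin{lemma}\label{lem:sub}
There is a constant $C_1$ such that for all $s,t\ge0$,
\begin{equation}\label{eq:sub}
\bar m_{s+t}\le C_1\bar m_s\bar m_t\qquad\text{and}\qquad\theta_{s+t}\le C_1\bar m_s\big(\theta_{t/2}+\ee^{-\sigma t/2}\big).
\end{equation}
If $\chi<\infty$, then
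\begin{equation}\label{eq:decay}
m_t\le\bar m_t\le C\chi^2(1+t)^{-2}\ee^{-ct/\chi}.
\end{equation}
\end{lemma}
\begin{proof}
Take an open path from $(o,0)$ to $(x,s+t)$ and a set of episodes covering its arrows. Call such an episode \emph{shared} if it covers arrows of the path both before and after time $s$. If none is shared, then the parts of the path before and after time $s$ are covered by disjoint sets of episodes.

Otherwise, let $s-u$ be the time of the first arrow that is covered by a shared episode $f$. Let $s+u'$ be the time of the last arrow covered by $f$. The parts of the path before $s-u$ and after $s+u'$ are then covered by disjoint sets of episodes which do not contain $f$.

In the second case we apply Mecke's formula to $f$ and the two arrows. In both cases we then apply the BK inequality to the episodes, conditionally on the arrows and recovery events. The two conditional probabilities depend on disjoint time intervals and are thus independent. Summing over the vertices, we get
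\[
m_{s+t}\le m_sm_t+C\int_0^s\!\!\int_0^t\ee^{-2\sigma(u+u')}m_{s-u}\,m_{t-u'}\,du'du\le C\bar m_s\bar m_t .
\]
The same argument bounds $\theta_{s+t}$, with $\theta_t$ and $\theta_{t-u'}$ in place of $m_t$ and $m_{t-u'}$. This gives the second inequality in \eqref{eq:sub}.

For the first one, consider $\ee^{-\sigma u}m_{s+t-u}$. If $u\le t$, it is at most $C\bar m_s\ee^{-\sigma u}\bar m_{t-u}\le C\bar m_s\bar m_t$. If $u>t$, it is at most $\ee^{-\sigma t}\bar m_s\le\bar m_t\bar m_s$.

Now let $\chi<\infty$. From $\bar m_t\le C\sum_{n\le t+1}\ee^{-\sigma(t-n)}m_n$ we get $\int_0^\infty\bar m_t\,dt\le C\chi$. Averaging $\sqrt{\bar m_t}\le\sqrt{C_1}(\bar m_s+\bar m_{t-s})/2$ over $s\in[0,t]$ gives $\bar m_t\le C\chi^2/t^2$. So $C_1\bar m_t\le\ee^{-1}$ for all $t\ge T:=C\chi$. Since $C_1\bar m$ is submultiplicative, $C_1\bar m_t\le\ee^{-\lfloor t/T\rfloor}$ for $t\ge T$. Together with \eqref{eq:subexp} for $t\le1$, these bounds give \eqref{eq:decay}.
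\end{proof}

\subsection{Conditioning on the first witness}
For each pair $\bx,\by$ fix a measurable linear order on the witnesses from $\bx$ to $\by$. Choose these orders invariant under $V$ and under integer time shifts. On the event $\bx\to\by$, let $W_{\bx,\by}$ be the first present witness. Let $Q_{\bx,\by}$ be its law, which has total mass $\Pw(\bx\to\by)$. Let $D(W)$ be the event that no earlier witness is present in $\omega\oplus W$. This event is decreasing in $\omega$, and by \eqref{eq:mecke},
\[
Q_{\bx,\by}(dW)=\Pw(D(W))\,\mu(dW).
\]
If $G(W,\cdot)\ge0$ is increasing for each $W$, then \eqref{eq:mecke} and Harris' inequality give
\begin{equation}\label{eq:first}
\E\big[\1\{\bx\to\by\}\,G(W_{\bx,\by},\omega)\big]\le\int\E[G(W,\omega\oplus W)]\,Q_{\bx,\by}(dW).
\end{equation}

\begin{lemma}\label{lem:second}
For all $n\in\N_0$ we have $m_n\le C(n+1)\,\theta_n\max_{0\le j\le n}m_j$.
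\end{lemma}
\begin{proof}
Let $X$ be the number of $y\in\bfC_n$ with $|W_{(o,0),(y,n)}|\le K_0(n+1)$. By \eqref{eq:large}, $\E X\ge m_n/2$. By \eqref{eq:exit} and \eqref{eq:cell}, the expectation of $|\bfC_n|$ in $\omega\oplus W$ is at most $2\ee^2|W|\max_{j\le n}m_j$ for $W\in\cW_n$. So \eqref{eq:first} yields
\[
\E[X^2]\le\E[X|\bfC_n|]\le C(n+1)\,\E[X]\max_{j\le n}m_j .
\]
The claim follows from $(\E X)^2\le\theta_n\E[X^2]$.
\end{proof}

We also need to control a witness near its end points. For $W\in\cW_n$ and $U\in\{0,\dots,n\}$, define $W_U\in\cW_U$ by stopping the path at time $U$ and keeping a minimal cover from the episodes of $W$, chosen by a fixed rule. Let $K(W)$ be the least integer $K\ge1$ with the following two properties.
\begin{enumerate}
\item[(i)] $|W_U|\le K_0(U+1)+K$ for all $U$.
\item[(ii)] Every episode of $W$ that covers an arrow of $W$ at time $u$ has length at most $K+u/2$.
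\end{enumerate}
By (ii), such an episode starts after time $u/2-K$. If it meets a layer $\le j$, where $j\ge0$, then all arrows of $W$ that it covers lie before time $2(j+1+K)$. By minimality it is the only episode of $W$ covering one of these arrows. It therefore belongs to $W_U$ for $U=\min\{n,2(j+1+K)\}$. With (i) we obtain:
\begin{equation}\label{eq:shape}
\parbox{0.85\textwidth}{The set $\wh W$ has no cells in layers below $-K(W)$, and it has at most $C(K(W)+j)$ cells in layers $\le j$, for every $j\ge0$.}
\end{equation}
We extend $K$ to all witnesses by translation. We write $K'(W)$ for the value of $K$ at the time reversal of $W$.

\begin{lemma}\label{lem:reg}
If $\chi<\infty$, then for all integers $k\ge1$,
\[
\sum_{\by}\Pw\big(\text{some present witness from $(o,0)$ to $\by$ has }K(W)>k\big)\le C\chi\,\ee^{-\sigma k/2}.
\]
The same holds for $K'$, and also if the end point is fixed and the sum runs over the starting point.
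\end{lemma}
\begin{proof}
The variants follow by time reversal and left multiplication, so we prove the first statement.

Suppose that (i) fails for $K=k$ at some $U$. We apply \eqref{eq:mecke} to $W'=W_U$. By \eqref{eq:exit}, the expected number of points $\by$ reached from $(o,0)$ in $\omega\oplus W'$ is at most $2\ee^2\chi|W'|$. By \eqref{eq:large}, this case contributes at most $\ee^2\chi\sum_U\ee^{-2U-\sigma k/2}$.

Suppose that (ii) fails for $K=k$ and an episode $f$. Let the first arrow covered by $f$ leave the vertex $y$ in layer $j$. Then $\ell_f>k+j/2$, and $(o,0)\to[y,j]$ holds without $f$ and this arrow. We apply Mecke's formula to $f$ and the arrow. Let $X$ be the number of points reached from $(o,0)$ after they are added. Harris' inequality, \eqref{eq:first} and \eqref{eq:exit} give
\begin{equation}\label{eq:firstuse}
\E\big[\1\{(o,0)\to[y,j]\}X\big]\le\ee^2\,\E\big[\1\{(o,0)\to(y,j+1)\}X\big]\le C\chi\int(|W|+\ell_f)\,Q_{(o,0),(y,j+1)}(dW).
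\end{equation}
By \eqref{eq:large}, the sum of the right hand side over $y$ is at most $C\chi(j+1)(1+\ell_f)m_{j+1}$. By \eqref{eq:dens} and \eqref{eq:subexp}, this case contributes at most
\[
C\chi\sum_{j\ge0}(j+1)m_{j+1}\sum_{e\ni o}\int_{\ell>k+j/2}\ell(1+\ell)\,\nu_e(d\ell)\le C\chi\sum_{j\ge0}(j+1)\ee^{\sigma j/4}\ee^{-\sigma(k+j/2)}\le C\chi\,\ee^{-\sigma k}.\qedhere
\]
\end{proof}

\subsection{A lower bound on the number of pivotal arrows}
Let $Z=Z^{-1}$ be a finite subset of $V\setminus\{o\}$. Suppose that on each edge $e=\{y,yz\}$ with $z\in Z$, the episodes coming from an invariant part $\nu^\circ_e\le\nu'_e$ of the intensity are \emph{marked}. Suppose also that $\nu_e^\circ$ is supported in $(0,1/2]$ and that $\int\ell\,\nu_e^\circ(d\ell)=w$.

An arrow and a marked episode covering it form a \emph{link} if the episode covers no other arrow and no other episode covers the arrow. Removing either member of a link has the same effect as removing both. Let $\cP$ be the expected number of pairs, consisting of a point $\by$ and a link, such that $(o,0)\to\by$ holds but fails when the link is removed. Finally, let
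\[
\cB(Z):=\sum_{h\ge0}4^h\max_{2^h\le n+1<2^{h+1}}\min\{m_n,|Z|\tau_n^*\}.
\]

\begin{proposition}\label{prop:piv}
In a model with arrow rate $\lambda$ and $\chi<\infty$ we have $\cP\ge c\lambda w\chi^2\big(|Z|-C\cB(Z)\big)$.
\end{proposition}
\begin{proof}
We count only links whose episode lies within one layer. For a given edge and layer, the pairs of such an episode and an arrow covered by it have intensity $\lambda\int\ell(1-\ell)\nu_e^\circ(d\ell)\ge\lambda w/2$. We apply Mecke's formula to the pair and translate it to an edge $\{o,z\}$ in layer $0$. It then suffices to show that
\begin{equation}\label{eq:G}
\sum_{z\in Z}\ \sum_{\bx,\by}\Pw(G)\ge c\chi^2\big(|Z|-C\cB(Z)\big)
\end{equation}
for any choice of the time $t\in(0,1)$ of the arrow. Here $G$ is the intersection of three events:
\begin{itemize}
\item $\bx\to(o,0)$ and $(z,1)\to\by$, but $\bx\not\to\by$;
\item the cells $[o,0]$ and $[z,0]$ contain no recovery event;
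\item the event $I$ that on $\{o,z\}$ there is no arrow during $[0,1]$ and no episode covering $t$.
\end{itemize}
The event $I$ is decreasing, and $\Pw(I)\ge c$.

Let $W^-$ be a witness from $\bx$ to $(o,0)$, and let $W^+$ be a witness from $(z,1)$ to $\by$. Note that $[o,0]\in\wh W^-$ and $[z,0]\in\wh W^+$. Let $H$ be the decreasing event that no path which is open in $\omega$ leads from $\wh W^-$ to $\wh W^+$. We allow trivial paths, so $H$ is empty unless the two sets are disjoint. Let $\tilde\omega$ be $\omega\oplus W^-\oplus W^+$ with the recovery events in $[o,0]$ and $[z,0]$ deleted.

On $H$, no path that is open in $\tilde\omega$ leads from $\wh W^-$ to $\wh W^+$. Indeed, consider its first visit to $\wh W^+$ and its last visit to $\wh W^-$ before that. The stretch between the two would be open in $\omega$. This has three consequences on $H$.
\begin{itemize}
\item We have $\bx\not\to\by$ in $\tilde\omega$.
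\item A witness from $\bx$ to $(o,0)$ that is present in $\tilde\omega$ has a trace which avoids $\wh W^+$. It is therefore present in $\omega\oplus W^-$. The same holds with the roles of $W^-$ and $W^+$ exchanged.
\item Neither witness has an arrow or an episode on $\{o,z\}$ during $[0,1]$, so $I$ holds in $\tilde\omega$ if it holds in $\omega$.
\end{itemize}
Consequently, on $D(W^-)\cap D(W^+)\cap H\cap I$ the configuration $\tilde\omega$ lies in $G$ and has $W^-$ and $W^+$ as its first witnesses. We apply Mecke's formula to pairs of witnesses with disjoint sets of cells, and then Harris' inequality to the four decreasing events. This gives
\begin{align*}
\Pw(G)&\ge\ee^{-4}\iint\Pw\big(D(W^-)\cap D(W^+)\cap H\cap I\big)\,\mu(dW^-)\,\mu(dW^+)\\
&\ge c\iint\Pw(H)\,Q_{\bx,(o,0)}(dW^-)\,Q_{(z,1),\by}(dW^+).
\end{align*}

Now we sum over $\bx$ and $\by$ and write $W^+=zW$, where $W$ starts at $(o,1)$. The resulting measures for $W^-$ and $W$ have mass $\chi$ and do not depend on $z$. By Lemma~\ref{lem:reg} there is a constant $K_1$ such that $\{K'(W^-)\le K_1\}$ and $\{K(W)\le K_1\}$ each have mass at least $\chi/2$. For such $W^-$ and $W$, a union bound and \eqref{eq:cell} give
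\[
\sum_{z\in Z}(1-\Pw(H))\le\ee^4\sum_{[u,i]\in\wh W^-}\ \sum_{[u',j]\in\wh W}\ \sum_{z\in Z}\tau_{j+1-i}(u,zu'),
\]
where only $n:=j+1-i\ge0$ contributes. The innermost sum is at most $\min\{m_n,|Z|\tau_n^*\}$. By \eqref{eq:shape}, at most $C4^h$ pairs of cells have $0\le n<2^{h+1}$. So the right hand side is at most $C\cB(Z)$, which proves \eqref{eq:G}.
\end{proof}

\section{Comparison of the background with truncated backgrounds}\label{sec:trunc}
In this section we also assume \eqref{eq:H}. Note that $\kappa>1$ by summability. Fix $\zeta>0$ such that $a:=\kappa-1+2\zeta<1/2$.

We have $p_{\{o,y\}}=p_{\{o,y^{-1}\}}$. Going through the sequence $(y_n)$ and collecting the sets $\{y_n,y_n^{-1}\}$ not yet used, we find disjoint sets $Z_k=Z_k^{-1}$, $k\ge1$, with
\[
2^k\le|Z_k|\le2^k+1\qquad\text{and}\qquad p_{\{o,z\}}\ge c\,2^{-\kappa k}\quad\text{for }z\in Z_k .
\]
Let $\delta_k:=2^{-\zeta k-1}$, and let $e=\{y,yz\}$ with $z\in Z_k$. By \eqref{eq:dens}, the integral of $\ell\,\nu_e(d\ell)$ over $\ell\le\delta_k\min\{1,1/v_e\}$ is at least $cp_e\delta_k^2$. So for a small constant $c_*$ we can choose invariant measures $\nu_e^\circ\le\ee^{-3}\nu_e$, supported in $(0,\delta_k]$, with
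\[
\int\ell\,\nu_e^\circ(d\ell)=w_k:=c_*2^{-(1+a)k}.
\]
The corresponding episodes are said to have \emph{level} $k$. They are part of every thinned model $(\lambda,\rho)$.

Throughout this section we fix $\lambda\in[\lambda_T/2,\lambda_+]$ and $\rho\in[0,1]$ with $\chi(\lambda,\rho)<\infty$. The constants do not depend on this choice. \emph{Model $k$} is the model $(\lambda,\rho)$ with all episodes of level $k$ and higher removed. We denote its susceptibility by $\chi_k$ and its two-point function by $\tau^{(k)}$.

\subsection{The susceptibility of the truncated models}
\begin{proposition}\label{prop:boot}
We have $\chi_k\le C2^{ak}$ for all $k\ge1$.
\end{proposition}
\begin{proof}
We interpolate between the models $k$ and $k+1$ by giving the episodes of level $k$ the intensity $u\nu_e^\circ$, where $u\in[0,1]$. The susceptibility of each intermediate model lies in $[\chi_k,\chi_{k+1}]$. By \eqref{eq:decay}, these models satisfy $\cB(Z_k)\le C\chi_{k+1}^2\log(2\chi_{k+1})$. We apply Proposition~\ref{prop:piv} with $w=uw_k$, and Lemma~\ref{lem:russo} to the episodes of level $k$ and each of the events $(o,0)\to\by$. This gives constants $c_1$ and $C_2$ such that
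\begin{equation}\label{eq:step}
\chi_{k+1}\ge c_12^{-ak}\chi_k^2\qquad\text{whenever}\qquad C_2\chi_{k+1}^2\log(2\chi_{k+1})\le2^k .
\end{equation}
Let $A:=2^a/c_1$. Since $2a<1$, there is a constant $k_0$ such that the condition in \eqref{eq:step} holds whenever $k\ge k_0$ and $\chi_{k+1}\le A2^{a(k+1)}$. In that case \eqref{eq:step} gives $\chi_k\le A2^{ak}$.

The bound $\chi_k\le A2^{ak}$ holds for all sufficiently large $k$, because $\chi_k\le\chi(\lambda,\rho)<\infty$. By downward induction it holds for all $k\ge k_0$. For $k<k_0$ we use $\chi_k\le\chi_{k_0}$.
\end{proof}

\subsection{The two-point function}
Fix $\eta\in(0,1]$ with $(2+\eta)(a+\eta)\le1-\eta$.

\begin{proposition}\label{prop:sup}
In the model $(\lambda,\rho)$ we have $\tau_n^*\le C(1+n)^{-2-\eta}$ for all $n\in\N_0$.
\end{proposition}
\begin{proof}
Let $\phi_k:=\sup_{n\in\N_0,\,x\in V}(1+n)^{2+\eta}\tau_n^{(k)}(o,x)$. By \eqref{eq:decay}, $\phi_k\le C\chi_k^3$. Witnesses are finite, so $\tau^{(k)}$ increases to $\tau$. It thus suffices to bound $\phi_k$ uniformly in $k$. Fix $k$, $n\ge1$ and $x$, and set
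\[
\Delta:=\tau_n^{(k+1)}(o,x)-\tau_n^{(k)}(o,x).
\]
From here on all quantities refer to model $k+1$. In particular, $\chi\le C2^{ak}$.

\emph{Step 1: cutting the path at an episode of level $k$.} The difference $\Delta$ is at most the probability that some open path from $(o,0)$ to $(x,n)$ has an arrow covered by an episode $f$ of level $k$. Let the first arrow covered by $f$ lead from $y$ to $z$ in layer $j$. Let the last one end at $y'\in\{y,z\}$. Then $(o,0)\to[y,j]$ and $\{y'\}\times[j,j+2]\to(x,n)$ hold without $f$ and these arrows. If $y'=y$, the two arrows are distinct, and the second one costs an additional factor of at most $\lambda_+\delta_k$.

We apply Mecke's formula. By Harris' inequality, requiring that $\{y,y'\}\times[j,j+2]$ contains no recovery event costs a factor of at most $\ee^8$. With
\[
R_j(y,z):=\Pw\big((o,0)\to(y,j+2)\text{ and }(z,j)\to(x,n)\big)
\]
we obtain
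\begin{equation}\label{eq:Delta}
\Delta\le Cw_k\sum_{j=0}^{n-1}\sum_{y\in V}\Big(\sum_{z\in V}R_j(y,z)+2^k\delta_kR_j(y,y)\Big).
\end{equation}
Time reversal exchanges $o$ with $x$, $y$ with $z$, and $j$ with $n-2-j$. It therefore suffices to bound the sum over $-1\le j\le n/2$, uniformly in $x$.

\emph{Step 2: conditioning on the first part.} We apply \eqref{eq:first} to the connection $(o,0)\to(y,j+2)$. Let $W$ be a witness for it and write $K=K'(W)$. A path starting at time $j$ can only visit cells $[u,i]\in\wh W$ with $i\ge j-1$. By \eqref{eq:shape} there are at most $CK$ such cells, and they all satisfy $i\le j+1+K$.

For the first term in \eqref{eq:Delta} we use the first visit to $\wh W$. By \eqref{eq:exit}, \eqref{eq:cell}, \eqref{eq:decay} and \eqref{eq:subexp},
\[
\sum_z\Pw\big((z,j)\to(x,n)\text{ in }\omega\oplus W\big)\le m_{n-j}+\ee^2\sum_{[u,i]}m_{i+1-j}\le C\chi^2n^{-2}+CK\ee^{\sigma K/4}.
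\]
For the second term we use the last visit. If $i\le n$ and $i\le n/2+1+K$, then $1+n\le CK(1+n-i)$. Hence
\[
\Pw\big((y,j)\to(x,n)\text{ in }\omega\oplus W\big)\le\tau^*_{n-j}+\ee^2\sum_{[u,i]:\,i\le n}\tau^*_{n-i}\le CK^4\phi_{k+1}(1+n)^{-2-\eta}.
\]
By Lemma~\ref{lem:reg}, the integral of $K\ee^{\sigma K/4}+K^4$ against $\sum_{y,j}Q_{(o,0),(y,j+2)}$ is at most $C\chi$. Since $w_k\chi\le C2^{-k}$, we arrive at
\begin{equation}\label{eq:Delta2}
(1+n)^{2+\eta}\Delta\le C2^{-k}\big(2^{2ak}n^\eta+n^{2+\eta}\big)+C\delta_k\phi_{k+1}.
\end{equation}

\emph{Step 3: the recursion.} If $n\le2^{(a+\eta)k}$, the first term on the right hand side of \eqref{eq:Delta2} is at most $C2^{-\eta k}$ by the choice of $\eta$. If $n>2^{(a+\eta)k}$, then $\chi\le Cn^{a/(a+\eta)}$, and \eqref{eq:decay} gives $(1+n)^{2+\eta}m_n\le C$ directly. Therefore
\[
\phi_{k+1}\le\max\big\{C,\ \phi_k+C2^{-\eta k}+C\delta_k\phi_{k+1}\big\}.
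\]
Choose a constant $k_1$ with $C\delta_k\le1/2$ for all $k\ge k_1$. For these $k$ we get
\[
\phi_{k+1}\le(1+2C\delta_k)\big(\max\{C,\phi_k\}+C2^{-\eta k}\big).
\]
The sequences $\delta_k$ and $2^{-\eta k}$ are summable, and $\phi_{k_1}\le C$ by Proposition~\ref{prop:boot}. Hence $\sup_k\phi_k\le C$.
\end{proof}

\begin{corollary}\label{cor:gamma}
For $\lambda_T/2\le\lambda'<\lambda$ we have $\chi(\lambda',\rho)\le C/(\lambda-\lambda')$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:sup} and \eqref{eq:subexp}, the models $(u,\rho)$ with $u\in[\lambda',\lambda]$ satisfy
\[
\frac{\cB(Z_k)}{|Z_k|}\le C\sum_{h\ge0}4^h\min\big\{2^{-k}\exp(\sigma2^{h}),\,2^{-(2+\eta)h}\big\}.
\]
The right hand side tends to zero as $k\to\infty$ by dominated convergence. So for a suitable constant $k$, Proposition~\ref{prop:piv} with the episodes of level $k$ marked gives $\cP\ge c\chi^2$ in all these models. Lemma~\ref{lem:russo}, now applied to the arrows, shows that $\partial_u\chi(u,\rho)\ge c\chi(u,\rho)^2$ for almost every $u$. Since $-1/\chi$ is non-decreasing, it follows that $1/\chi(\lambda',\rho)\ge c(\lambda-\lambda')$.
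\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
We prove Theorem~\ref{thm:main} with $\lambda_T$ in place of $\lambda_c$ and with $\eps_0:=\min\{\lambda_T/2,\lambda_+-\lambda_T\}$. Part (b) then implies that $\lambda_c=\lambda_T$.

\subsection{The critical and subcritical regime}
\begin{lemma}\label{lem:ent}
For $\lambda_T/2\le\lambda_1<\lambda_2\le\lambda_+$ and $t\ge0$,
\[
\theta_t(\lambda_2)\le2\theta_t(\lambda_1)+C(\lambda_2-\lambda_1)^2\chi(\lambda_1).
\]
\end{lemma}
\begin{proof}
Let $N_s$ be the number of open edges with exactly one infected end point at time $s$. Let $P_i$ be the law of the background and of $(\bfC_s)_{s\le t}$ for the infection rate $\lambda_i$. Given the background, $\bfC$ is a non-explosive jump process, and only its infection rates depend on $\lambda$. So the relative entropy of $P_1$ with respect to $P_2$ is
\[
\Big(\lambda_2-\lambda_1-\lambda_1\log\frac{\lambda_2}{\lambda_1}\Big)\,\E_{\lambda_1}\int_0^tN_s\,ds .
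\]
The expected number of infections up to time $t$ is $\lambda_1\E_{\lambda_1}\int_0^tN_s\,ds$. Counting recoveries, we see that it also equals $m_t-1+\int_0^tm_s\,ds\le C\chi(\lambda_1)$. The relative entropy is therefore at most $C(\lambda_2-\lambda_1)^2\chi(\lambda_1)$. It dominates
\[
\int\big(\sqrt{dP_1}-\sqrt{dP_2}\big)^2\ge\big(\sqrt{\theta_t(\lambda_2)}-\sqrt{\theta_t(\lambda_1)}\big)^2,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We take $\rho=0$ in Corollary~\ref{cor:gamma} and let $\lambda\uparrow\lambda_T$. This gives
\begin{equation}\label{eq:chi}
\chi(\lambda_T-\eps)\le C/\eps\qquad\text{for }0<\eps\le\lambda_T/2 .
\end{equation}

\emph{The expected size.} For $n\ge2$ we have $\chi(\lambda_T\ee^{-1/n})\le Cn$, and so $m_n(\lambda_T\ee^{-1/n})\le C$ by \eqref{eq:decay}. Then \eqref{eq:thin} with $\rho=1/n$ gives $m_n(\lambda_T)\le C$. Thus $m_t(\lambda_T)\le C$ for all $t$.

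Suppose that $C_1\bar m_t(\lambda_T)<1$ for some $t>0$. Then $m_n(\lambda_T)$ decays exponentially by \eqref{eq:sub}. By \eqref{eq:thin}, $\chi(\lambda_T\ee^\rho)<\infty$ for small $\rho>0$, which contradicts the definition of $\lambda_T$. So $\bar m_t(\lambda_T)\ge1/C_1$ for all $t>0$. Since $m$ is bounded, there is $u\le C$ with $m_{t-u}(\lambda_T)\ge c$. Hence $m_t(\lambda_T)\ge c$.

At $\lambda_T-\eps$, the lower bound on $m_t$ now follows from \eqref{eq:thin}. The upper bound $\bar m_t\le C\ee^{-c\eps t}$ follows from monotonicity if $\eps t\le1$, and from \eqref{eq:decay} and \eqref{eq:chi} otherwise.

\emph{The survival probability.} The lower bound follows from Lemma~\ref{lem:second} and the bounds on $m_t$. For the upper bound, let $L$ be a large constant, $t\ge2L/\lambda_T$ and $\eps=L/t$. By \eqref{eq:decay} and \eqref{eq:chi}, $\bar m_t(\lambda_T-\eps)\le C/L^2$. Lemma~\ref{lem:ent} and \eqref{eq:sub} give
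\[
\theta_{2t}(\lambda_T)\le2\theta_{2t}(\lambda_T-\eps)+C\eps\le\frac C{L^2}\big(\theta_{t/2}(\lambda_T)+\ee^{-\sigma t/2}\big)+\frac{CL}t .
\]
Fix $L$ with $C/L^2\le1/8$. Then $g(t):=t\,\theta_t(\lambda_T)$ satisfies $g(2t)\le\frac12g(t/2)+C$ for $t\ge2L/\lambda_T$, so $g$ is bounded. Finally, at $\lambda_T-\eps$ with any $\eps\in[0,\eps_0]$, \eqref{eq:sub} gives
\[
\theta_t\le C_1\bar m_{t/2}\big(\theta_{t/4}+\ee^{-\sigma t/4}\big)\le Ct^{-1}\ee^{-c\eps t}.\qedhere
\]
\end{proof}

\subsection{The supercritical regime}
The next result shows that a small survival probability is destroyed by a comparably small amount of thinning.

\begin{proposition}\label{prop:sharp}
There is a constant $C_3$ such that $\chi(\lambda,C_3\delta)<\infty$ whenever $\lambda\le\lambda_+$ and $\theta(\lambda)<\delta\le1/C_3$.
\end{proposition}
\begin{proof}
Write $\theta_n(\rho)=\theta_n(\lambda,\rho)$ and $\Theta_n(\rho):=\frac1n\sum_{i=1}^n\theta_i(\rho)$. Fix $n\ge1$ and a finite set $V'\ni o$. Let $A$ be the event that an open path within $V'$ leads from $(o,0)$ to time $n$. It depends only on the recovery events and arrows in $V'\times[0,n]$ and on the episodes on edges within $V'$ that meet $[0,n]$. These points have finite total intensity $\mu_0$.

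Let $g(\xi)=\ell_\xi+2$ for an episode $\xi$, and let $g(\xi)=1$ for the other points. Then $\xi$ meets at most $2g(\xi)$ cells, and Russo's formula gives
\begin{equation}\label{eq:rho}
-\partial_\rho\Pw_\rho(A)\ge\frac12\int g(\xi)\,\Pw_\rho(\text{adding $\xi$ changes }\1_A)\,\mu_0(d\xi).
\end{equation}
Divide the space of these points into finitely many blocks as in Lemma~\ref{lem:osss}, so that all points of a block meet the same cells of $V'\times[0,n]$.

The algorithm chooses $s\in\{1,\dots,n\}$ uniformly and declares the cells touching time $s$ \emph{active}. It reveals all blocks that meet an active cell. It activates a further cell whenever the revealed points show an open path within $V'\times[0,n]$ between that cell and $V'\times\{s\}$, in either direction. The status of a path within a cell is decided by points that meet this cell. So when the algorithm stops, it has found all open paths within $V'\times[0,n]$ that start or end at time $s$. In particular, it has determined $A$.

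As in \eqref{eq:cell}, a cell in layer $j$ becomes active with probability at most $\ee^2\theta_{s-j}$ if $j<s$, and at most $\ee^2\theta_{j+1-s}$ if $j\ge s$. Averaging over $s$ gives $\pi(\xi)\le4\ee^2g(\xi)\Theta_n(\rho)$. Moreover, $1-\Pw_\rho(A)\ge c$, because with probability at least $c$ the cell $[o,0]$ contains a recovery event and meets no covered arrow. Lemma~\ref{lem:osss} and \eqref{eq:rho} now give $-\partial_\rho\log\Pw_\rho(A)\ge c_2/\Theta_n(\rho)$ for a constant $c_2>0$. We integrate and let $V'\uparrow V$ to obtain
\begin{equation}\label{eq:mensh}
\theta_n(\rho')\le\theta_n(\rho)\exp\big(-c_2(\rho'-\rho)/\Theta_n(\rho)\big),\qquad0\le\rho<\rho'\le1 .
\end{equation}

Set $C_3:=4/c_2$ and choose $n_0$ with $\Theta_{n_0}(0)\le\delta$. Let $n_i=4^in_0$, $\rho_0=0$ and $\rho_{i+1}=\rho_i+2^{-i}\delta\,c_2^{-1}\log4$. Then all $\rho_i$ are at most $3\delta/c_2$. If $\Theta_{n_i}(\rho_i)\le2^{-i}\delta$, then \eqref{eq:mensh} and $\theta_n\le\Theta_n$ give
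\[
\Theta_{n_{i+1}}(\rho_{i+1})\le\tfrac14\Theta_{n_i}(\rho_i)+\theta_{n_i}(\rho_{i+1})\le2^{-i-1}\delta .
\]
By induction and monotonicity, $\Theta_n(3\delta/c_2)=O(n^{-1/2})$. One more application of \eqref{eq:mensh} shows that $\theta_n(C_3\delta)\le\ee^{-b\sqrt n}$ for some $b>0$.

By Lemma~\ref{lem:second}, the model $(\lambda,C_3\delta)$ satisfies $m_n\le C(n+1)\ee^{-b\sqrt n}\max_{j\le n}m_j$. The factor in front of the maximum is summable, and in particular eventually less than one. So $(m_n)$ is bounded, and then it is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By (a) we may assume that $\eps>0$. Let $\lambda=\lambda_T+\eps$. Lemma~\ref{lem:ent}, \eqref{eq:chi} and (a) give
\[
\theta_t(\lambda)\le2\theta_t(\lambda_T-\eps)+C\eps\le C(t^{-1}+\eps).
\]
We also have $\theta_t(\lambda)\ge\theta_t(\lambda_T)\ge c/t$. It remains to show that $\theta(\lambda)\ge c\eps$.

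This is clear if $\theta(\lambda)\ge1/C_3$. Otherwise let $\theta(\lambda)<\delta\le1/C_3$ and $\rho=C_3\delta$. By Proposition~\ref{prop:sharp}, $\chi(\lambda,\rho)<\infty$, so Corollary~\ref{cor:gamma} gives $\chi(\lambda_T,\rho)\le C/\eps$. On the other hand, \eqref{eq:thin} and $m_n(\lambda_T)\ge c$ give $\chi(\lambda_T,\rho)\ge c/\rho$. Hence $\delta\ge c\eps$. Letting $\delta\downarrow\theta(\lambda)$ completes the proof and shows that $\lambda_c=\lambda_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Proposition~\ref{prop:sup} with $\rho=0$ and let $\lambda\uparrow\lambda_T=\lambda_c$. Witnesses are finite, so $\tau_n(o,x)$ is left-continuous in $\lambda$. The claim follows by monotonicity in $\lambda$ and $\tau_t\le\ee^2\tau_{\lceil t\rceil}$.
\end{proof}

\subsection{Lighter tails in dimension one}
\begin{proof}[Proof of Proposition~\ref{prop:one}]
We may assume that $\alpha<1$. Suppose that the conclusion of Theorem~\ref{thm:main}(a) holds. Then $\lambda_T=\lambda_c$. For $\lambda<\lambda_c$ we have $m_t\le C$, $\theta_t\le C/t$ and $\chi<\infty$, and $\chi\to\infty$ as $\lambda\uparrow\lambda_c$. The results of Section~\ref{sec:constr} apply.

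Consider an open path of duration $n\ge1$. Either its first and last third are covered by disjoint sets of episodes, or some episode covers arrows in both. In the first case we use the BK inequality as in Lemma~\ref{lem:sub}. In the second case we apply Mecke's formula to that episode and the first arrow it covers. This gives
\[
\tau_n^*\le\theta_{n/3}^2+Cn\ee^{-2\sigma n/3}\le Cn^{-2}.
\]

Next, let $R\ge1$ and $h(x):=\min\{|x|/R,1\}$. For a witness from $(0,0)$ to $(x,n)$, the value $h(x)$ is at most the sum of $h(y-y')$ over its episodes $(\{y,y'\},I)$. For each episode $f$ we argue as in \eqref{eq:firstuse}, but we let $X$ count only the points reached from the first arrow covered by $f$. By \eqref{eq:shape}, the term $|W|$ in \eqref{eq:firstuse} can then be replaced by $K'(W)$. Lemma~\ref{lem:reg} and \eqref{eq:dens} yield
\[
\sum_{n,x}h(x)\tau_n(0,x)\le C\chi^2\sum_{z\ne0}h(z)p_{\{0,z\}}\le C\chi^2R^{-\alpha}.
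\]
Choose $R=(C\chi)^{1/\alpha}$ so that the right hand side is at most $\chi/2$. Then
\[
\frac\chi2\le\sum_{n\ge0}\sum_{|x|<R}\tau_n(0,x)\le C\sum_{n\ge0}\min\{1,R(1+n)^{-2}\}\le C\sqrt R\le C\chi^{1/(2\alpha)} .
\]
Since $\alpha>1/2$, this contradicts $\chi\to\infty$.
\end{proof}

\end{document}
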